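\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem*{lema0}{Lemma}
\newtheorem*{teo0}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corola}[theorema]{Corollary}
\newtheorem*{obs}{Remark}

\title[Spectral convergence for limit interfaces]{Inner variations and spectral convergence for limit interfaces of any multiplicity}
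\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaspar proved that, along a sequence of solutions of the Allen--Cahn equation with bounded energy and index, the rescaled eigenvalues of the linearized operator are asymptotically bounded above by the Jacobi eigenvalues of the limit interface. We prove that every Jacobi eigenvalue is in fact a limit of rescaled eigenvalues, and that the spectral measures of all inner variations converge. This holds on the regular part of the interface, in every dimension $n\geq3$, with no assumption on multiplicity or orientability. We also show that Gaspar's inequality is not an equality in general, even when the sheets of the interface are counted separately. In multiplicity two the remaining eigenvalues can converge to those of any Schr\"odinger operator with nonpositive potential.
\end{abstract}

\maketitle

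\section{Introduction}

Let $M^n$, $n\geq 3$, be a closed Riemannian manifold. This article concerns the spectrum of the linearization of the \emph{Allen--Cahn equation}
\begin{equation}\label{eq:ac}
-\e\Delta u+W'(u)/\e=0
\end{equation}
for small $\e$. The potential $W\in C^3(\R)$ is nonnegative and has exactly three critical points: nondegenerate zeros at $\pm1$, and a local maximum between them. Solutions are the critical points of
\[
E_\e(u)=\int_M \frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e},
\]
and $\ind(u)$ denotes their Morse index. We consider solutions $u_k$, with parameters $\e_k\downarrow0$, such that
\begin{equation}\label{hyp}
\sup_M|u_k|\leq c_0,\qquad E_{\e_k}(u_k)\leq E_0,\qquad \ind(u_k)\leq p.
\end{equation}
Their limits were described by Hutchinson--Tonegawa, Tonegawa, Tonegawa--Wickramasekera and Guaraco. We use the formulation in \cite[Section 2]{Gaspar}, and write $\sigma=\int_{-1}^1\sqrt{W/2}$.

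\begin{teo0}[\cite{HT,Tonegawa,TW,Guaraco}]
Assume \eqref{hyp}. There are a closed minimal hypersurface $\Gamma$, smooth and embedded outside a closed set $\sing\Gamma$ of dimension at most $n-8$, and a locally constant positive integer $m$ on $\reg\Gamma=\Gamma\setminus\sing\Gamma$, such that along a subsequence
\begin{equation}\label{eq:conv}
\e_k\nabla u_k\otimes\nabla u_k\,d\cH^n\rightharpoonup 2\sigma m\,\nu\otimes\nu\,d\cH^{n-1}|_\Gamma,
\qquad
\frac{W(u_k)}{\e_k}\,d\cH^n\rightharpoonup \sigma m\,d\cH^{n-1}|_\Gamma
\end{equation}
as measures. Here $\nu$ is a local unit normal.
\end{teo0}

We pass to this subsequence once and for all. The hypersurface $\Gamma$ is the \emph{limit interface} and $m$ is its \emph{multiplicity}. The two operators to be compared are
\[
L_k=-\Delta+\frac{W''(u_k)}{\e_k^2}\qquad\text{and}\qquad J=-\Delta^\perp-|A_\Gamma|^2-\Ric(\nu,\nu).
\]
The first acts on functions on $M$, and the second on normal vector fields on $\reg\Gamma$. For an open set $U\subset\!\subset M\setminus\sing\Gamma$ meeting $\Gamma$, let $\mu_1^k(U)\leq\mu_2^k(U)\leq\cdots$ and $\lambda_1(U)\leq\lambda_2(U)\leq\cdots$ be their Dirichlet eigenvalues on $U$ and on $\Gamma\cap U$. In the notation of \cite{Gaspar}, $\mu_\ell^k=\lambda_\ell^{\e_k}/\e_k$. Following work of Le \cite{LeInner,LeEigen} in Euclidean domains and of Hiesmayr \cite{Hiesmayr} on two-sided interfaces, Gaspar obtained a general upper bound.

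\begin{teo0}[{\cite[Theorem A]{Gaspar}}]
For every such $U$ and every $\ell$,
\begin{equation}\label{eq:gaspar}
\limsup_k\mu_\ell^k(U)\leq\lambda_\ell(U).
\end{equation}
Consequently $\reg\Gamma$ has Morse index at most $p$.
\end{teo0}

Inequality \eqref{eq:gaspar} does not say that $L_k$ has any eigenvalue close to $\lambda_\ell(U)$. Lower bounds were proved by Chodosh--Mantoulidis \cite[Section 5]{CM} and Mantoulidis \cite{Mantoulidis} when $\Gamma$ is smooth and has multiplicity one. They rest on a precise expansion of $u_k$ around a single layer. In higher multiplicity, the estimates of \cite{WW,CM,FS,LLWWWW} show in low dimensions that the interface, or its two-sided double cover, carries a positive Jacobi field. This excludes higher multiplicity for generic metrics, but does not identify the limit of the spectrum when it occurs. For related index bounds on surfaces see \cite{MKSS}.

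Our main result replaces \eqref{eq:gaspar} by a convergence statement, under the same hypotheses on the solutions. For a vector field $X$ on $M$ we write $Xu=\langle X,\nabla u\rangle$, and $X^\perp$ is the normal part of $X$ along $\reg\Gamma$.

\begin{theorema}\label{thm:a}
Let $n\geq3$ and assume \eqref{hyp} and \eqref{eq:conv}. Let $U\subset\!\subset M\setminus\sing\Gamma$ be a smooth domain which meets $\Gamma$ and whose boundary is empty or transverse to $\Gamma$. Consider $L_k$ and $J$ with Dirichlet conditions on $U$ and $\Gamma\cap U$.
\begin{enumerate}
\item[(i)] There are positive integers $i_k(1)<i_k(2)<\cdots$ such that
\[
\lim_k\mu^k_{i_k(\ell)}(U)=\lambda_\ell(U)\qquad\text{for every }\ell .
\]
\item[(ii)] Let $F:\R\to\R$ be a bounded Borel function, continuous at each $\lambda_\ell(U)$. For all continuous vector fields $X,Y$ on $M$,
\[
\lim_k\ \e_k\int_U \big(F(L_k)Xu_k\big)\,Yu_k\,d\cH^n=2\sigma\int_{\Gamma\cap U}m\,\langle F(J)X^\perp,Y^\perp\rangle\,d\cH^{n-1}.
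\]
\item[(iii)] Let $\phi_k$ be eigenfunctions of $L_k$ with $\e_k\int_U\phi_k^2=1$, whose eigenvalues converge to $\mu\in\R$. Every weak limit of $\e_k\phi_k\nabla u_k\,d\cH^n$ has the form $2\sigma m f\,d\cH^{n-1}|_{\Gamma\cap U}$, where $f$ is a normal field in the domain of $J$, possibly zero, and $Jf=\mu f$.
\end{enumerate}
\end{theorema}

For $3\leq n\leq7$ one may take $U=M$. Part (i) says that, for every open interval $I$,
\begin{equation}\label{eq:count}
\#\{\ell:\lambda_\ell(U)\in I\}\leq\liminf_k\#\{\ell:\mu^k_\ell(U)\in I\}.
\end{equation}
Inequality \eqref{eq:gaspar} is the case of the half-lines $I=(-\infty,\lambda)$; it extends to arbitrary open sets by exhaustion and domain monotonicity. Small intervals around $0$ bound the nullity of $\Gamma$, and more generally any uniform spectral gap of $L_k$ is inherited by $J$. Parts (ii) and (iii) say that the Jacobi spectrum is exactly the part of the limit spectrum whose eigenfunctions move the interface.

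One would like to go further and prove equality in \eqref{eq:gaspar}, after repeating each Jacobi eigenvalue once for each sheet of the interface. This is false. In multiplicity two, the eigenvalues not accounted for by Theorem \ref{thm:a} are not determined by the metric and the limit interface. Below, $\lambda_\ell[P]$ is the $\ell$-th eigenvalue of an operator $P$.

\begin{theorema}\label{thm:b}
Let $n\geq3$ and $W(u)=(1-u^2)^2/4$. Suppose that $(M,g_0)$ contains a Riemannian product $(\Sigma,h)\times(-1,1)$, with $\Sigma^{n-1}$ closed and connected. There are smooth metrics $g$, arbitrarily $C^\infty$-close to $g_0$ and equal to $g_0$ to infinite order along $\Gamma=\Sigma\times\{0\}$, with the following property. Given continuous functions $V_k\geq0$ on $\Sigma$ and numbers $\eta_k>0$, there are solutions $u_k$ of \eqref{eq:ac} on $(M,g)$, with $\e_k\downarrow0$ and $|u_k|\leq1$, which satisfy \eqref{eq:conv} with $m=2$ and
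\[
\big|\mu^k_\ell(M)-\lambda_\ell[J\oplus(J-V_k)]\big|\leq\eta_k\qquad\text{for }\ell\leq k.
\]
Here $J=-\Delta_h$ is the Jacobi operator of $\Gamma$.
\end{theorema}

Every closed manifold carries such a metric $g_0$. Let us call $(\lim_k\mu^k_\ell(M))_{\ell\geq1}$ the \emph{limit spectrum} of a sequence of solutions.

\begin{corola}\label{cor:c}
In a metric given by Theorem \ref{thm:b}, each of the following is the limit spectrum of a sequence which satisfies \eqref{hyp} and converges to $\Gamma$ with multiplicity two.
\begin{enumerate}
\item[(i)] The spectrum of $J\oplus(J-V)$, for any continuous $V\geq0$.
\item[(ii)] If $n\geq5$, the sequence whose $\ell$-th term is the $\ell$-th smallest element of the list formed by two copies of the spectrum of $J$ and by $a_1\leq a_2\leq\cdots$. Here $(a_i)$ is any finite or infinite list of real numbers with finitely many negative terms.
\end{enumerate}
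In particular, for $n\geq5$ there is such a sequence with $\ind(u_k)\leq2$ and $\mu^k_\ell(M)\to0$ for every $\ell$.
\end{corola}

Take for $V$ a constant which is not a difference of two eigenvalues of $J$. Then each Jacobi eigenvalue is attained exactly as often as Theorem \ref{thm:a} guarantees, so \eqref{eq:count} cannot be weighted by $m$. If the constant is large, the solutions have large but bounded index, although $\Gamma$ has index $0$ and nullity $1$.

The proof of Theorem \ref{thm:a} uses no description of the individual layers. It starts from the second inner variation formula of Le and Gaspar, which we apply to vector fields \emph{tangent} to $\Gamma$. For these fields the second variation tends to zero. Where $u_k$ is stable, the Cauchy--Schwarz inequality makes them negligible against every test function of bounded energy. A commutator identity then shows that all second derivatives of $u_k$ involving a tangential direction are negligible, and what is left of $L_k$ is $J$. At the finitely many points where index concentrates we use vector fields which are Killing to first order. The solutions in Theorem \ref{thm:b} consist of two interacting layers, as in the work of del Pino--Kowalczyk--Wei--Yang \cite{dPKWY}. Unlike them, we prescribe the distance between the layers and solve for the metric.

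\subsection*{Outline of the paper.}
Section \ref{sec:conv} associates a normal field on $\Gamma$ to a bounded sequence of functions on $M$. Section \ref{sec:2var} polarizes the second inner variation formula. Theorem \ref{thm:a} is proved in Section \ref{sec:thma}, and Theorem \ref{thm:b} and its corollary in Section \ref{sec:thmb}. The Appendix constructs the extensions of normal fields that we need.

\section{Displacements and local stability}\label{sec:conv}

We often write $u,\e,L$ for $u_k,\e_k,L_k$. Constants $C$ do not depend on $k$. Set
\[
(\phi,\psi)=\e\int_M\phi\psi,\qquad
Q(\phi,\psi)=\int_M\e\langle\nabla\phi,\nabla\psi\rangle+\frac{W''(u)}{\e}\phi\psi,\qquad
(f,f')_\Gamma=2\sigma\int_\Gamma m\langle f,f'\rangle.
\]
We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the two norms, $Q(\phi)=Q(\phi,\phi)$, and $e_k$ for the energy measure of $u_k$. Thus $Q$ is the second variation of $E_\e$, and it is the form of $L$ with respect to $(\cdot,\cdot)$. By \eqref{eq:conv}, $e_k\rightharpoonup2\sigma m\,\cH^{n-1}|_\Gamma$ and
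\begin{equation}\label{eq:iso}
(Xu,Yu)\to(X^\perp,Y^\perp)_\Gamma
\end{equation}
for continuous vector fields $X,Y$.

Let $\|\phi_k\|$ be bounded. We say that an $L^2$ normal field $\bar\phi$ is the \emph{displacement} of $(\phi_k)$ if
\[
(\phi_k,Xu_k)\to(\bar\phi,X^\perp)_\Gamma\qquad\text{for every continuous vector field }X.
\]
Some subsequence always has a displacement. Indeed, the measures $\e\phi_k\nabla u\,d\cH^n$ have bounded mass. By \eqref{eq:iso} any weak limit, as a functional of $X$, is bounded by $\|X^\perp\|_\Gamma\limsup\|\phi_k\|$, and the Riesz theorem applies. If $\eta$ is continuous, the displacement of $(\eta\phi_k)$ is $\eta\bar\phi$.

We say that $u$ is \emph{stable} in an open set $B$ if $Q\geq0$ on $H^1_0(B)$. In that case
\begin{equation}\label{eq:cs}
|Q(\phi,\psi)|\leq Q(\phi)^{1/2}Q(\psi)^{1/2}\qquad\text{for }\phi,\psi\in H^1_0(B).
\end{equation}
The index bound enters through a standard covering argument. Fix $r_0>0$ smaller than the injectivity radius.

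\begin{lema}\label{lem:stable}
There are sets $Z_k\subset M$ of at most $p$ points such that, with $d_k=\min\{r_0,\dist(\cdot,Z_k)\}$, the solution $u_k$ is stable in $B_{d_k(y)/4}(y)$ for every $y\notin Z_k$.
\end{lema}

\begin{proof}
Consider the unstable balls of radius at most $r_0$. For fixed $k$ their radii are bounded below. Choose such balls successively, each disjoint from the previous ones, and with radius at most twice the infimum of the available radii. Since $\ind(u_k)\leq p$, the process stops after at most $p$ steps. Let $Z_k$ be the set of centers. An unstable ball $B_r(y)$ with $r\leq r_0$ meets a chosen ball, and the first one it meets has radius at most $2r$. Hence $d_k(y)\leq3r$.
\end{proof}

It suffices to prove \eqref{eq:count} and parts (ii) and (iii) of Theorem \ref{thm:a} along a subsequence of any given subsequence. We may therefore assume that the points of $Z_k$ converge. Let $S$ be the finite set of their limits. Each point of $M\setminus S$ has a neighborhood in which $u_k$ is stable for all large $k$.

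\section{A polarized second inner variation formula}\label{sec:2var}

The next lemma is due to Le \cite{LeInner} and Gaspar \cite[Section 3]{Gaspar}. In \cite{Gaspar} a curvature term, which vanishes for normal fields, is displayed separately. Here it is part of the second variation of area. Since tangential fields are essential for us, we include a proof.

\begin{lema}\label{lem:inner}
For every smooth vector field $X$,
\begin{equation}\label{eq:bound}
|Q(Xu)|\leq C\int_M\big(|\nabla X|^2+|X||\nabla^2X|+|X|^2\big)\,de_k,
\end{equation}
where $C$ depends only on $M$. If $X$ has compact support in $M\setminus\sing\Gamma$, then
\begin{equation}\label{eq:limit}
Q(Xu)\to(JX^\perp,X^\perp)_\Gamma+2\sigma\int_\Gamma m\,\langle\nabla_\nu X,\nu\rangle^2.
\end{equation}
\end{lema}

\begin{proof}
Let $\Phi^s$ be the flow of $X$, let $g_s=(\Phi^s)^*g$, and let $j_s$ be the Jacobian of $\Phi^s$. Since $u$ is a critical point, $Q(Xu)$ is the second derivative at $s=0$ of
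\[
E_\e(u\circ\Phi^{-s})=\int_M\Big(\frac\e2|du|_{g_s}^2+\frac{W(u)}\e\Big)j_s .
\]
The first two derivatives of $g_s$ at $s=0$ are the Lie derivatives $\mathcal L_Xg$ and $\mathcal L_X\mathcal L_Xg$. This gives \eqref{eq:bound}.

By \eqref{eq:conv}, $Q(Xu)$ converges to the second derivative of $\sigma\int_\Gamma m(b_s^2+1)j_s$, where $b_s$ is the $g_s$-norm of the covector $\langle\nu,\cdot\rangle$. The Jacobian of $\Phi^s|_\Gamma$ is $b_sj_s$, and
\[
(b_s^2+1)j_s=2b_sj_s+(b_s-1)^2j_s,\qquad b_s=1-s\langle\nabla_\nu X,\nu\rangle+O(s^2).
\]
The term $2b_sj_s$ gives the second variation of area, which depends only on $X^\perp$ because $\Gamma$ is minimal. The other term gives the integral in \eqref{eq:limit}.
\end{proof}

Near a point of $\reg\Gamma$ we use Fermi coordinates $(x^1,\dots,x^{n-1},t)$, where $t=x^n$ is the signed distance to $\Gamma$. There we identify normal fields with functions. A smooth vector field $X$ is \emph{admissible} if it has compact support in $M\setminus\sing\Gamma$ and $\langle X,\partial_t\rangle$ is independent of $t$ near $\Gamma$. This does not depend on the sign of $t$, and it makes the last term in \eqref{eq:limit} vanish.

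We will use twice the commutator identity
\begin{equation}\label{eq:comm}
\big(2\langle\nabla\eta,\nabla v\rangle+v\Delta\eta,\ \psi\big)=Q(v,\eta\psi)-Q(\eta v,\psi).
\end{equation}
It holds when $\psi\in H^1$ and $\eta,v$ are $C^2$ near $\supp\psi$. Note that $u\in C^3$.

\begin{prop}\label{prop:polar}
Let $B\subset\!\subset M\setminus\sing\Gamma$ be an open set which is either disjoint from $\Gamma$ or a Fermi coordinate cylinder. Suppose that $u_k$ is stable in $B$ for large $k$. Let $\psi_k\in H^1$ be supported in a fixed compact subset of $B$, with $\|\psi_k\|^2+Q(\psi_k)$ bounded and with displacement $\bar\psi$. Then $\bar\psi\in H^1(\Gamma\cap B)$, and
\[
Q(Xu,\psi_k)\to(JX^\perp,\bar\psi)_\Gamma\qquad\text{for every admissible }X.
\]
\end{prop}

\begin{proof}
\emph{Step 1: if $\eta$ is smooth, then $(\eta\psi_k)$ satisfies the same hypotheses.} We may assume that $|\eta|\leq1/2$. With $\tilde\eta=(1-\eta^2)^{1/2}$,
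\[
Q(\eta\psi_k)+Q(\tilde\eta\psi_k)=Q(\psi_k)+\e\int\big(|\nabla\eta|^2+|\nabla\tilde\eta|^2\big)\psi_k^2 .
\]
The right side is bounded and both terms on the left are nonnegative.

\emph{Step 2: if $Y$ is a smooth field on $B$ with $\langle Y,\partial_t\rangle=0$ near $\Gamma\cap B$, then $Q(Yu,\psi_k)\to0$.} Multiplying $Y$ by a cutoff equal to $1$ near the supports of the $\psi_k$, we may assume that $Y$ has compact support in $B$. Then $Q(Yu)\to0$ by \eqref{eq:limit}, and \eqref{eq:cs} applies. If $B$ is disjoint from $\Gamma$, this proves the proposition. Assume from now on that $B$ is a Fermi cylinder.

\emph{Step 3: for every smooth function $c$, every $a\leq n-1$ and every $i\leq n$,}
\begin{equation}\label{eq:negl}
(c\,\partial_au,\psi_k)\to0\qquad\text{and}\qquad(c\,\partial_i\partial_au,\psi_k)\to0.
\end{equation}
The first limit follows from \eqref{eq:iso}. For the second, apply \eqref{eq:comm} with $v=\partial_au$, $\eta=x^j$ and $\psi=c\,g_{ij}\psi_k$. Both terms on the right tend to zero, by Steps 1 and 2 with $Y=\partial_a$ and $Y=x^j\partial_a$. The term containing $v\Delta\eta$ tends to zero by the first limit. Now sum over $j$ and use $\sum_jg_{ij}\langle\nabla x^j,\nabla v\rangle=\partial_iv$.

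\emph{Step 4: the limit.} In $B$ write $X=f(x)\partial_t+Y$, with $Y$ as in Step 2. We have $\Delta=\partial_t^2+H\partial_t+\Delta_t$, where $H=\Delta t$ and $\Delta_t$ is the Laplacian of a level set of $t$. Differentiating \eqref{eq:ac} in $t$ gives $L\partial_tu=(\partial_tH)\partial_tu+(\partial_t\Delta_t)u$. Hence
\[
L(f\partial_tu)=\big(-\Delta_tf+f\partial_tH\big)\partial_tu-2\langle\nabla f,\nabla\partial_tu\rangle+f(\partial_t\Delta_t)u.
\]
The last two terms are sums of terms of the kinds in \eqref{eq:negl}. At $t=0$ the Riccati equation gives $\partial_tH=-|A_\Gamma|^2-\Ric(\nu,\nu)$, so the coefficient of $\partial_tu$ restricts to $Jf$ on $\Gamma$. By the definition of displacement, $Q(Xu,\psi_k)\to(Jf,\bar\psi)_\Gamma$.

\emph{Step 5: regularity.} Every $f\in C_c^\infty(\Gamma\cap B)$ has an admissible extension supported in $B$. By Step 4, \eqref{eq:cs} and \eqref{eq:limit},
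\[
|(Jf,\bar\psi)_\Gamma|\leq C(Jf,f)_\Gamma^{1/2}\leq C\|f\|_{H^1}.
\]
Thus $\bar\psi$ is a compactly supported $L^2$ function whose Laplacian lies in $H^{-1}$. It follows that $\bar\psi\in H^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:a}}\label{sec:thma}

Let $\Omega=\Gamma\cap U$. By transversality $\overline\Omega=\Gamma\cap\overline U$ is a compact manifold with smooth, possibly empty, boundary. The domain of $L_k$ is
\[
\mathcal D_k=\{\phi\in H^1_0(U):L_k\phi\in L^2(U)\}.
\]
For $\phi\in\mathcal D_k$ we extend both $\phi$ and $L\phi$ by zero outside $U$. For every Lipschitz function $\eta$ on $M$,
\begin{equation}\label{eq:loc}
Q(\eta\phi)=(L\phi,\eta^2\phi)+\e\int|\nabla\eta|^2\phi^2 .
\end{equation}

Proposition \ref{prop:polar} is not available near $S$. There we use the following estimate, in which $B_r(S)$ is the $r$-neighborhood of $S$.

\begin{lema}\label{lem:point}
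Fix a small $r>0$. The following holds for large $k$, with $C$ independent of $r$. If $T$ is a Lipschitz $2$-tensor supported in $B_r(S)$, with $|T|\leq d_k$ and $|\nabla T|\leq1$, then
\[
\big|\big(\langle T,\nabla^2u\rangle,\phi\big)\big|\leq C\,e_k\big(B_{2r}(S)\big)^{1/2}\big(\|\phi\|+\|L\phi\|\big)\qquad\text{for all }\phi\in\mathcal D_k.
\]
\end{lema}

\begin{proof}
Take a Whitney cover of $M\setminus Z_k$ by balls $B=B_s(y)$ with $s=d_k(y)/10$, whose doubles $2B$ have bounded overlap. Let $\chi_B$ be a subordinate partition of unity with $|\nabla\chi_B|\leq C/s$. By Lemma \ref{lem:stable}, $u$ is stable in each $2B$. For large $k$ we have $d_k\leq2r$ on $B_r(S)$, so $2B\subset B_{2r}(S)$ whenever $B$ meets $B_r(S)$.

Fix such a ball, take normal coordinates $x^i$ at its center, and put $N_B^2=\e\int_B\phi^2+(L\phi)^2$. Then
\[
\chi_B\langle T,\nabla^2u\rangle=\sum_{i,j}\eta_{ij}\langle\nabla x^i,\nabla\partial_ju\rangle+O(|\nabla u|)\chi_B,
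\]
where the $\eta_{ij}$ are supported in $B$, $|\eta_{ij}|\leq Cs$ and $|\nabla\eta_{ij}|\leq C$. By \eqref{eq:loc},
\[
Q(\eta_{ij}\phi)\leq CN_B^2,\qquad Q(x^i\eta_{ij}\phi)\leq Cs^2N_B^2.
\]
Let $\zeta$ be a cutoff at scale $s$, equal to $1$ on $B$ and supported in $2B$. By \eqref{eq:bound},
\[
Q(\zeta x^i\partial_ju)\leq Ce_k(2B),\qquad Q(\zeta\partial_ju)\leq Cs^{-2}e_k(2B).
\]
Apply \eqref{eq:comm} with $\eta=x^i$, $v=\zeta\partial_ju$ and $\psi=\eta_{ij}\phi$, and estimate its right side by \eqref{eq:cs}. The powers of $s$ cancel, and we obtain
\[
\big|\big(\chi_B\langle T,\nabla^2u\rangle,\phi\big)\big|\leq Ce_k(2B)^{1/2}N_B.
\]
The lemma follows by summing over $B$ and using the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\phi_k\in\mathcal D_k$ and $\psi_k=L_k\phi_k$. Suppose that $\|\phi_k\|+\|\psi_k\|$ is bounded and that the two sequences have displacements $\bar\phi$ and $\bar\psi$. Then $\bar\phi$ belongs to the Dirichlet domain of $J$ on $\Omega$, and $J\bar\phi=\bar\psi$.
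\end{prop}

\begin{proof}
Both displacements vanish outside $\overline\Omega$. The eigenfields of $J$ are smooth on $\overline\Omega$ and form a basis of $L^2$. It is therefore enough to prove that
\begin{equation}\label{eq:weak}
(\bar\phi,Jf)_\Gamma=(\bar\psi,f)_\Gamma
\end{equation}
for every smooth normal field $f$ on $\overline\Omega$ which vanishes on $\partial\Omega$.

\emph{Fields with compact support in $\Omega$.} The Appendix provides an admissible field $X$ with $X^\perp=f$, and smooth fields $X_k$, all compactly supported in $U$, with the following properties. The $X_k$ are bounded in $C^2$ and converge uniformly to $X$. They agree with $X$ outside any given neighborhood of $S$ for large $k$. The symmetric parts of their derivatives satisfy $|\sym\nabla X_k|\leq Cd_k$.

Let $\chi$ be a smooth cutoff supported in $B_r(S)$, equal to $1$ on $B_{r/2}(S)$, with $|\nabla\chi|\leq C/r$. For large $k$,
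\begin{equation}\label{eq:split}
(\psi_k,X_ku)=Q(\phi_k,X_ku)=Q\big((1-\chi)\phi_k,Xu\big)+\big(\chi\phi_k,L(X_ku)\big).
\end{equation}
The left side converges to $(\bar\psi,f)_\Gamma$.

Near $\supp X$, write $1-\chi$ as a finite sum of smooth functions $\eta$, each supported in a set $B$ as in Proposition \ref{prop:polar}. By \eqref{eq:loc}, that proposition applies to each $(\eta\phi_k)$. Hence the first term on the right of \eqref{eq:split} converges to $((1-\chi)\bar\phi,Jf)_\Gamma$.

For the last term, \eqref{eq:ac} and the Bochner formula give
\[
L(X_ku)=-2\langle\sym\nabla X_k,\nabla^2u\rangle-\langle\Delta X_k+\Ric(X_k),\nabla u\rangle .
\]
Since $d_k\leq2r$ on $B_r(S)$, the tensor $T=\chi\sym\nabla X_k$ satisfies $|T|\leq Cd_k$ and $|\nabla T|\leq C$, with $C$ independent of $r$. By Lemma \ref{lem:point}, the last term in \eqref{eq:split} is at most $Ce_k(B_{2r}(S))^{1/2}$ in absolute value. The limit of the measures $e_k$ has no atoms. Letting $k\to\infty$ and then $r\to0$ proves \eqref{eq:weak}.

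\emph{Fields vanishing near $S$.} Apply Proposition \ref{prop:polar} to $(\eta\phi_k)$ for cutoffs $\eta$ which may cross $\partial U$. It shows that $\bar\phi\in H^1_{\rm loc}(\reg\Gamma\setminus S)$. Since $\bar\phi=0$ outside $\overline\Omega$, its trace on $\partial\Omega\setminus S$ vanishes. If $f$ vanishes near $S$, we may thus integrate by parts once in $(\bar\phi,Jf)_\Gamma$ without a boundary term. We then approximate $f$ in $H^1$ by fields with compact support in $\Omega$ which vanish in a fixed neighborhood of $S$. This proves \eqref{eq:weak} for such $f$.

\emph{General fields.} By a partition of unity, \eqref{eq:weak} now holds whenever $f$ vanishes near $S\cap\partial\Omega$. Let $\rho$ be the distance to this finite set. Take logarithmic cutoffs $\chi_r$, equal to $1$ on $\{\rho\leq r^2\}$ and to $0$ on $\{\rho\geq r\}$, with $|\nabla^j\chi_r|\leq C\rho^{-j}/|\log r|$ for $j=1,2$. Since $f=0$ on $\partial\Omega$, we have $|f|\leq C\rho$. Since $\dim\Omega\geq2$, it follows that $\|\chi_rf\|^2_{H^2}\leq C/|\log r|$. Apply \eqref{eq:weak} to $(1-\chi_r)f$ and let $r\to0$.
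\end{proof}

The rest of the proof is the usual passage from resolvents to spectral measures, on varying Hilbert spaces; compare \cite{KS}. Extend the notion of displacement to complex functions by linearity. Let $\mathcal A$ be the set of $F\in C_0(\R;\mathbb C)$ with the following property: whenever a bounded sequence $\psi_k\in L^2(U)$ has displacement $\bar\psi$, the sequence $F(L_k)\psi_k$ has displacement $F(J)\bar\psi$. This set is closed under linear combinations, products and uniform limits.

It contains the functions $(\lambda\pm i)^{-1}$. Indeed, let $\phi_k=(L_k\pm i)^{-1}\psi_k$. Then $\|\phi_k\|+\|L_k\phi_k\|$ is bounded, and by Proposition \ref{prop:closed} every subsequential displacement of $(\phi_k)$ equals $(J\pm i)^{-1}\bar\psi$. By the Stone--Weierstrass theorem, $\mathcal A=C_0(\R;\mathbb C)$.

Now take $\psi_k=(Xu_k)|_U$. Since $\cH^{n-1}(\Gamma\cap\partial U)=0$, its displacement is $X^\perp|_\Omega$, and $\|\psi_k\|\to\|X^\perp|_\Omega\|_\Gamma$. Hence the spectral measure of $\psi_k$ for $L_k$ converges vaguely to that of $X^\perp|_\Omega$ for $J$, and the total masses converge. The integrals of any bounded Borel function which is continuous on the spectrum of $J$ then converge too. This proves (ii) for $X=Y$, and the general case follows by polarization.

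Let $I$ be a bounded open interval whose endpoints are not eigenvalues of $J$. Let $f_1,\dots,f_N$ be an orthonormal basis of the eigenfields with eigenvalue in $I$, and extend them to continuous fields $X_1,\dots,X_N$ on $M$. By (ii), the Gram matrix of the functions $\mathbf 1_I(L_k)X_au_k$ converges to the identity. So $L_k$ has at least $N$ eigenvalues in $I$ for large $k$. This gives \eqref{eq:count}. Applying it to small disjoint intervals around the distinct eigenvalues of $J$, and using a diagonal argument, we obtain (i). Finally, (iii) is a special case of Proposition \ref{prop:closed}. \qed

\begin{obs}
The proof of \eqref{eq:weak} for $f$ with compact support in $\reg\Gamma$ also applies to $U=M$ when $\Gamma$ is singular. Hence (ii) holds for $U=M$ and bounded continuous $F$ whenever $J$ is essentially self-adjoint on such fields. We do not know whether $U$ may meet $\sing\Gamma$ in general.
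\end{obs}

\section{Proof of Theorem \ref{thm:b}}\label{sec:thmb}

In this section $W(u)=(1-u^2)^2/4$ and $J=-\Delta_h$. We first realize a single potential by changing the metric in a thin slab.

\begin{prop}\label{prop:slab}
Let $V>0$ be a smooth function on $\Sigma$ such that $J-V$ is invertible. Let $I\subset\!\subset(-1,1)$ be an open interval with center $t_0$. There are metrics $g_\e$, equal to $g_0$ outside a compact subset of $\Sigma\times I$ and converging smoothly to $g_0$ as $\e\to0$, with the following property. Let $\e$ be small, and let $g$ be any smooth metric in a fixed small $C^2$-neighborhood of $g_0$ which equals $g_\e$ on $\Sigma\times I$. Then \eqref{eq:ac} has a solution $u_\e$ on $(M,g)$. As $\e\to0$, uniformly in $g$, these solutions converge in the sense of \eqref{eq:conv} to $\Sigma\times\{t_0\}$ with multiplicity two, and
\[
\lambda_\ell[-\Delta_g+\e^{-2}W''(u_\e)]\to\lambda_\ell[J\oplus(J-V)]\qquad\text{for every }\ell.
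\]
\end{prop}

\begin{proof}
Translate so that $t_0=0$. Put $\delta=\sqrt2\,\e$ and $s=t/\delta$. Equation \eqref{eq:ac} becomes $\delta^2\Delta u=2(u^3-u)$, and its linearization is $-\Delta+\delta^{-2}(6u^2-2)$.

For functions of $(x,s)\in\Sigma\times\R$ depending on $\delta$, write $v=\cO(\delta^\alpha)$ if for all $i,j\geq0$ there is $C$ such that
\[
|s|^i\,|\nabla^j_{x,s}v|\leq C\delta^\alpha|\log\delta|^C.
\]
For functions of $x$ alone, and for numbers, we require this only with $i=0$.

Fix an even cutoff $\vartheta\in C_c^\infty(I)$ equal to $1$ near $0$. To a function $q=\cO(1)$ on $\Sigma$ we associate the metric
\[
g^q=dt^2+e^{2\varphi}h,\qquad\varphi=-\frac{q(x)\,t^2\vartheta(t)}{2(n-1)}.
\]
Its Laplacian is $\partial_t^2+(n-1)\varphi_t\partial_t+e^{-2\varphi}(\Delta_h+(n-3)\nabla_x\varphi\cdot\nabla_x)$. Therefore
\begin{equation}\label{eq:E}
\mathcal E(u,q):=\delta^2\Delta_{g^q}u-2(u^3-u)=u_{ss}-2(u^3-u)-\delta^2q\,s\,u_s+\delta^2\Delta_hu+\mathcal R_qu.
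\end{equation}
The linear operator $\mathcal R_q$ annihilates constants and maps $\cO(\delta^\alpha)$ to $\cO(\delta^{\alpha+4})$. If $q'=\cO(\delta^\beta)$ with $\beta\geq0$, then $\mathcal R_{q+q'}-\mathcal R_q$ maps $\cO(\delta^\alpha)$ to $\cO(\delta^{\alpha+\beta+4})$.

\smallskip
\emph{Step 1: two layers at a prescribed distance.} Define $a=a(x)$ by
\begin{equation}\label{eq:a}
96\,e^{-4a}=\delta^2V.
\end{equation}
Set $A=1+\tanh(s-a)$, $B=1-\tanh(s+a)$ and $u_0=A+B-1$. The function $u_0$ is even in $s$, and $u_0-1=\cO(1)$. A direct computation gives
\[
AB=\frac{2e^{-2a}}{\cosh2s+\cosh2a}=\cO(\delta^2),\qquad
\mathcal E(u_0,0)=6AB(2-A-B)+\delta^2\Delta_hu_0=\cO(\delta^2).
\]

Let $u=u_0+\cO(\delta^2)$ be even in $s$. For each $x$ consider $\cB_u=-\partial_s^2+6u^2-2$ on $L^2(\R)$. The operator $-\partial_s^2+6\tanh^2s-2$ has kernel spanned by $\sech^2s$, and the rest of its spectrum lies in $[3,\infty)$. The two wells of $\cB_u$ are at distance $2a\to\infty$. By localization, $\cB_u$ has exactly two eigenvalues $E^\pm$ below $2$, with an even eigenfunction $w^+$ and an odd eigenfunction $w^-$. Since $AB=\cO(\delta^2)$, we have $\cB_u\sech^2(s\pm a)=\cO(\delta^2)$. With $w^\pm$ normalized in $L^2(\R)$, it follows that
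\begin{equation}\label{eq:w}
E^\pm=\cO(\delta^2),\qquad w^\pm=\sqrt{3/8}\,\big(\sech^2(s-a)\pm\sech^2(s+a)\big)+\cO(\delta^2).
\end{equation}
Moreover, the inverse of $\cB_u$ on the orthogonal complement of $w^\pm$ preserves each class $\cO(\delta^\alpha)$. In these assertions the $H^2(\R)$ estimates come from the uniform spectral gap in each parity class. The estimates with weights and higher derivatives follow inductively, by differentiating the equations and commuting $\cB_u$ with powers of $s$.

\smallskip
\emph{Step 2: solving for the metric.} Suppose that $u=u_0+\cO(\delta^2)$ is even, $q=\cO(1)$, and $\mathcal E(u,q)=\cO(\delta^{2j})$ for some $j\geq1$. With $w^+$ the even eigenfunction of $\cB_{u_0}$, define
\[
b=\frac{\int\mathcal E(u,q)\,w^+\,ds}{\int s\,\partial_su_0\,w^+\,ds},\qquad v=\cB_{u_0}^{-1}\big(\mathcal E(u,q)-b\,s\,\partial_su_0\big).
\]
The denominator is $\sqrt{8/3}\,a+\cO(\delta^2)$. So $b$ and $v$ are $\cO(\delta^{2j})$, and \eqref{eq:E} gives
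\[
\mathcal E(u+v,\,q+\delta^{-2}b)=\cO(\delta^{2j+2}).
\]
Starting from $(u_0,0)$, after finitely many steps we reach a pair $(\tilde u,q)$ with $\tilde u=u_0+\cO(\delta^2)$ and $\mathcal E(\tilde u,q)=\cO(\delta^{2n+8})$.

Up to $\cO(\delta^2)$, the function $q$ is determined by the first step. Put $y=s-a$. Then $A(2-A)=\sech^2y$, and $B$ is $2e^{-4a}e^{-2y}$ to leading order. Since $\int\sech^4y\,dy=4/3$ and $\int e^{-2y}\sech^4y\,dy=8/3$,
\[
\int\mathcal E(u_0,0)\sech^2(s-a)\,ds=32e^{-4a}-\tfrac43\delta^2\Delta_ha+\cO(\delta^4).
\]
Together with \eqref{eq:a}, this gives
\begin{equation}\label{eq:q}
q=\frac{V+\Delta_h\log V}{4a}+\cO(\delta^2).
\end{equation}
Now $a=\frac12|\log\delta|+\frac14\log(96/V)$. Hence $q\to0$ smoothly, and $|\log\delta|\int_\Sigma q\to\frac12\int_\Sigma V>0$. We let $g_\e=g^q$ on the slab. We also replace $\tilde u$ by $1+\vartheta(\tilde u-1)$, which changes none of the estimates, and extend it by $1$ to $M$.

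\smallskip
\emph{Step 3: the spectrum.} Let $\tilde L=-\Delta_g+\delta^{-2}(6\tilde u^2-2)$. We claim that, for fixed $\ell$,
\begin{equation}\label{eq:spec}
\lambda_\ell[\tilde L]=\lambda_\ell[(J-q)\oplus(J-q-V)]+\cO(\delta).
\end{equation}
We first prove this for the model operator $L'=-\Delta_h-q/2+\delta^{-2}\cB_{\tilde u}$ on $\Sigma\times\R$. We use the standard fiberwise decomposition, as in \cite[Section 5]{CM}. Let $E^\pm,w^\pm$ now belong to $\cB_{\tilde u}$.

The operator $L'$ preserves parity in $s$. In either parity class write $\phi=f(x)w^\pm+\phi^\perp$, with $\phi^\perp\perp w^\pm$ on each fiber. The quadratic form of $L'$ on $fw^\pm$ is $\int_\Sigma|\nabla f|^2+P^\pm f^2$, where
\[
P^\pm=\delta^{-2}E^\pm+\int|\nabla_xw^\pm|^2ds-\frac q2.
\]
On $\phi^\perp$ the form is at least $\delta^{-2}\|\phi^\perp\|^2_{L^2}$. The mixed term is
\[
-2\iint\big(2\langle\nabla f,\nabla_xw^\pm\rangle+f\Delta_hw^\pm\big)\phi^\perp,
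\]
and its absolute value is at most $\delta\|f\|_{H^1}^2+C\delta^{-1}\|\phi^\perp\|_{L^2}^2$. By the min-max principle,
\[
\lambda_\ell[L']=\lambda_\ell[(J+P^-)\oplus(J+P^+)]+\cO(\delta).
\]

To compute $P^-$, differentiate \eqref{eq:E} in $s$. The function $z=\tilde u_s=\sqrt{8/3}\,w^-+\cO(\delta^2)$ satisfies
\[
\cB_{\tilde u}z=\delta^2(\Delta_hz-qz-q\,s\,z_s)+\cO(\delta^4).
\]
Pairing with $w^-$ gives $\delta^{-2}E^-=-\int|\nabla_xw^-|^2ds-q/2+\cO(\delta^2)$. Hence $P^-=-q+\cO(\delta^2)$.

To compute $P^+$, integrate by parts on the half-line and use \eqref{eq:w}:
\[
(E^--E^+)\int_0^\infty w^+w^-\,ds=w^+(0)\,\partial_sw^-(0)=48e^{-4a}+\cO(\delta^3).
\]
The integral is $\frac12+\cO(\delta^2)$, so $E^--E^+=\delta^2V+\cO(\delta^3)$. By \eqref{eq:w}, the two integrals $\int|\nabla_xw^\pm|^2ds$ differ by $\cO(\delta^2)$. Hence $P^+=-q-V+\cO(\delta)$, and \eqref{eq:spec} holds for $L'$.

We now compare $\tilde L$ with $L'$. Both potentials exceed $\delta^{-2}$ outside $\{|s|\leq2a\}$. By Agmon's estimate, imposing Dirichlet conditions on $\{|t|<\delta^{2/3}\}$ changes the eigenvalues below any fixed level by less than any power of $\delta$. In this region $\varphi$ and its $x$-derivatives are $O(\delta^{4/3})$, and $(n-1)\varphi_t=-qt$. The unitary map $\phi\mapsto e^{(n-1)\varphi/2}\phi$ therefore transforms the quadratic form of $\tilde L$ into
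\[
\iint(1+O(\delta))|\nabla_x\phi|^2+\phi_t^2+\Big(\frac{6\tilde u^2-2}{\delta^2}-\frac q2+O(\delta)\Big)\phi^2.
\]
Since $\delta^{-2}\cB_{\tilde u}\geq-C|\log\delta|^C$, the error terms change the first $\ell$ eigenvalues by $\cO(\delta)$. This proves \eqref{eq:spec}.

\smallskip
\emph{Step 4: an exact solution.} Testing with a constant gives $\lambda_1[J-q]\leq-c/|\log\delta|$ for some $c>0$. The other eigenvalues of $J-q$, and all those of $J-q-V$, stay away from $0$. By \eqref{eq:spec}, $\tilde L^{-1}$ has norm at most $C|\log\delta|$ on $L^2(M)$. Elliptic estimates on balls of radius $\delta$ give
\[
\|\phi\|_{C^0}\leq C\big(\delta^{-n/2}\|\phi\|_{L^2}+\delta^2\|\tilde L\phi\|_{C^0}\big).
\]
So $\tilde L^{-1}$ has norm at most $\delta^{-n}$ on $C^0(M)$. The function $u_\e=\tilde u+\phi$ solves \eqref{eq:ac} if and only if
\[
\phi=\delta^{-2}\tilde L^{-1}\big(\mathcal E(\tilde u,q)-6\tilde u\phi^2-2\phi^3\big).
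\]
For small $\delta$ the right side is a contraction of the ball $\|\phi\|_{C^0}\leq\delta^{n+3}$. Its fixed point changes the potential of $\tilde L$ by $O(\delta^{n+1})$, and satisfies $|\nabla\phi|\leq C\delta^{n+2}$. Both convergence assertions now follow from \eqref{eq:spec} and the form of $u_0$. All the constants are uniform in $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Choose smooth functions $V^i>0$, $i\geq1$, with $J-V^i$ invertible, such that every tail of the sequence is uniformly dense among the nonnegative continuous functions. Let $I_i$ be the interval with center $2^{-i}$ and radius $2^{-i-2}$. These intervals are disjoint.

Apply Proposition \ref{prop:slab} to $V^i$ and $I_i$, with $\e=\e_i\downarrow0$, and call the resulting metric $g_i$. Given a large integer $j$, take $\e_i$ so small that $\|g_i-g_0\|_{C^{i+j}}\leq2^{-i-j}$. Require also that the first $i$ eigenvalues, and the measures in \eqref{eq:conv} in the dual Lipschitz norm, be within $1/i$ of their limits.

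The metric $g=g_0+\sum_i(g_i-g_0)$ is smooth, and is as close to $g_0$ as we wish if $j$ is large. It equals $g_0$ on $\Sigma\times(-1,0]$, hence to infinite order along $\Gamma$. It equals $g_i$ on $\Sigma\times I_i$, so the proposition gives solutions $u^i$ on $(M,g)$. They converge to $\Gamma$ with multiplicity two, and $|u^i|\leq1$ by the maximum principle.

Given $V_k$ and $\eta_k$, choose increasing indices $i(k)\geq k$ with $1/i(k)+\sup|V_k-V^{i(k)}|\leq\eta_k$. Then $u_k=u^{i(k)}$ has the required properties.
\end{proof}

For the corollary we need a fact about narrow potential wells. It belongs to the theory of zero-range limits \cite{AGHH}, and we include the proof.

\begin{lema}\label{lem:well}
Let $d=\dim\Sigma\geq4$, let $V$ be continuous, and let $a\in\R$ lie outside the spectrum of $P=J-V$. There are continuous functions $V_r\geq V$ such that, as $r\to0$, each $\lambda_\ell[J-V_r]$ converges to the $\ell$-th term of the ordered list obtained by adding $a$ to the spectrum of $P$.
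\end{lema}

\begin{proof}
Fix a nonzero smooth function $\chi\geq0$ supported in the unit ball of $\R^d$. Let $\tau_1<\tau_2$ be the first two eigenvalues of $-\Delta f=\tau\chi f$ in $\dot H^1(\R^d)$, and fix $\tau_*\in(\tau_1,\tau_2)$. In normal coordinates at a point $x_0\in\Sigma$ put $\chi_r=r^{-2}\chi(\cdot/r)$, and let $P_{r,\tau}=P-\tau\chi_r$. We claim that the following hold as $r\to0$, uniformly in $\tau\in[0,\tau_*]$.
\begin{enumerate}
\item[(a)] Every eigenvalue of $P$ is approximated, with its multiplicity, by eigenvalues of $P_{r,\tau}$.
\item[(b)] $\lambda_1[P_{r,\tau_*}]\to-\infty$.
\item[(c)] $\lambda_{\ell+1}[P_{r,\tau}]\geq\lambda_\ell[P]-o(1)$ for each $\ell$.
\end{enumerate}
Since $d\geq4$, the space $C_c^\infty(\Sigma\setminus\{x_0\})$ is dense in $H^2(\Sigma)$. On each of its elements $P_{r,\tau}$ agrees with $P$ for small $r$. This gives (a). Statement (b) follows from $\tau_*>\tau_1$ by scaling.

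For (c), restrict to the hyperplane of functions which are $\chi_r$-orthogonal, in the coordinates, to the rescaled first eigenfunction of the Euclidean problem. Cut off at a small radius $\rho>2r$ and use $\tau_*<\tau_2$. On this hyperplane we find
\[
\tau_*\int\chi_rf^2\leq\theta\int_{B_\rho}|\nabla f|^2+C\rho^{-2}\int_{B_\rho}f^2,
\]
with $\theta<1$ and $C$ independent of $\rho$ and $r$. Choose $\ell$ orthonormal functions in the hyperplane and in the span of the first $\ell+1$ eigenfunctions of $P_{r,\tau}$. By the last inequality they are bounded in $H^1$. Along a subsequence they converge weakly in $H^1$ and strongly in $L^2$. Every unit vector $f$ in the span of their limits satisfies
\[
\int_{\Sigma\setminus B_\rho}|\nabla f|^2-\int_\Sigma Vf^2-C\rho^{-2}\int_{B_\rho}f^2\leq\liminf\lambda_{\ell+1}[P_{r,\tau}].
\]
By Hardy's inequality the third term tends to zero with $\rho$. This proves (c).

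Let $j$ be the number of eigenvalues of $P$ below $a$. Then $\lambda_{j+1}[P_{r,0}]>a$, while (a) and (b) give $\lambda_{j+1}[P_{r,\tau_*}]<a$ for small $r$. Choose $\tau$ with $\lambda_{j+1}[P_{r,\tau}]=a$, and let $V_r=V+\tau\chi_r$. By (a), the limit list contains the spectrum of $P$ together with $a$. By (c), it contains nothing else.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:c}]
For (i) take $V_k=V$ and $\eta_k=1/k$ in Theorem \ref{thm:b}. The index is bounded because $J\oplus(J-V)$ has only finitely many nonpositive eigenvalues.

For (ii) let $p=2+\#\{i:a_i<0\}$. Starting from $V=0$, apply Lemma \ref{lem:well} once for each $a_i$ with $i\leq k$. Each time, add a number in $(a_i,a_i+1/k)$ which is not in the current spectrum. If the successive approximations are accurate enough, we obtain $V_k\geq0$ with two properties. The first $k$ eigenvalues of $J\oplus(J-V_k)$ are within $2/k$ of the prescribed values, and its $(p+1)$-th eigenvalue is positive. Take $\eta_k$ smaller than this eigenvalue and than $1/k$. Then Theorem \ref{thm:b} gives the prescribed limit spectrum, with $\ind(u_k)\leq p$ for $k>p$. The last assertion of the corollary is the case $a_1=a_2=\cdots=0$.
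\end{proof}

\section*{Appendix}

We keep the notation $Z_k$, $d_k$ and $S$ of Section \ref{sec:conv}. The following lemma refines the extension by parallel transport used in \cite[Appendix]{Gaspar}.

\begin{lema0}
Let $f$ be a smooth normal field with compact support in $U\cap\reg\Gamma$. There are an admissible field $X$ with $X^\perp=f$ and, for large $k$, smooth fields $X_k$, all compactly supported in $U$, such that:
\begin{enumerate}
\item[(i)] the $X_k$ are bounded in $C^2$ and converge uniformly to $X$;
\item[(ii)] $X_k=X$ outside any given neighborhood of $S$, for large $k$;
\item[(iii)] $|\sym\nabla X_k|\leq Cd_k$.
\end{enumerate}
\end{lema0}

\begin{proof}
Extend $f$ by parallel transport along normal geodesics, and multiply by a cutoff in $|t|$ which equals $1$ near $t=0$. This gives an admissible field $X^0$. If the cutoff is thin enough, $\supp X^0$ lies in $U$ and avoids $S\setminus\Gamma$.

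Let $z\in S\cap\supp X^0$. Take Fermi coordinates centered and orthonormal at $z$, and let $D=\sym\nabla X^0(z)$. Then $D_{nn}=0$. So the tangential field
\[
Y=-\sum_{a<n}\Big(\sum_{b<n}D_{ab}x^b+2D_{an}t\Big)\partial_a
\]
satisfies $\sym\nabla Y(z)=-D$. For each such $z$, add to $X^0$ the field $Y$ multiplied by a cutoff near $z$. The result $X$ is admissible, $X^\perp=f$, and $\sym\nabla X=0$ on $S$.

Fix again $z_0\in S\cap\supp X$. Let $z_1,\dots,z_N$ be the points of $Z_k\setminus\{z_0\}$ which converge to $z_0$, and let $r_i=\dist(z_i,\{z_0,\dots,z_{i-1}\})$. Then $N\leq p$ and $r_i\to0$. Suppose that a field $X'$ is bounded in $C^2$ and that $\sym\nabla X'$ vanishes at $z_0,\dots,z_{i-1}$. Then $D'=\sym\nabla X'(z_i)$ has norm at most $Cr_i$. In normal coordinates $y$ at $z_i$, subtract from $X'$ the field $\zeta(y/r_i)D'y$, where $\zeta$ is a fixed cutoff supported in $B_{1/2}$ and equal to $1$ near $0$.

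This correction is bounded in $C^2$, is $O(r_i^2)$ in $C^0$, and vanishes near $z_0,\dots,z_{i-1}$. After it, the symmetrized derivative vanishes at $z_i$ too. Starting from $X$, make these corrections for $i=1,\dots,N$ and for each $z_0$. We obtain a field $X_k$ satisfying (i) and (ii). The remaining points of $Z_k$ lie outside its support for large $k$. Thus $\sym\nabla X_k$ is uniformly bounded, uniformly Lipschitz, and zero on $Z_k$. This gives (iii).
\end{proof}

\end{document}
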